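\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Prophet Secretary with Many Goods:\\ Exact Ratios for XOS Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a single item is sold to buyers with independent values, the optimal prophet inequality is now known for random order ($0.7226$) and for order selection and i.i.d.\ values ($0.7454$). All of these exceed $1-1/e$, the best possible guarantee against the ex-ante relaxation. We ask what remains of this gain when buyers want several goods.

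Our main result answers the question for fractionally subadditive (XOS) valuations. Let each good be shareable according to an arbitrary downward-closed constraint, and let the buyers arrive according to an arbitrary distribution over orders. We prove that the optimal ratio against the prophet, over all online algorithms, is exactly the optimal selectability of an online contention resolution scheme for one good. A similar formula holds when the seller chooses the order. In particular, with $k$ copies of each good, the prophet secretary, order selection and i.i.d.\ problems all have ratio $1-e^{-k}k^k/k!$, for every $k$. We also determine the ratio for a fixed order, and for every finite number of i.i.d.\ buyers.

Finally we consider identical units and buyers with decreasing marginal values. Here a descending anonymous price guarantees $16/25>1-1/e$ in random order, while no algorithm beats $\sqrt3-1$ even for i.i.d.\ buyers.
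\end{abstract}

\section{Introduction}

{\bf Prophet inequalities.} A gambler observes independent nonnegative random variables one at a time, knows their distributions, and may keep one of them at the moment it appears. Krengel, Sucheston and Garling \cite{KS77} showed that in a fixed order she can secure half of the expected maximum, and no more in general. The variables can be read as the values of buyers for an item, and the stopping rule as a sequence of posted prices. This reading has motivated three variants in which the order is more favorable.

\begin{itemize}
\item {\em Prophet secretary.} The order is uniformly random. Esfandiari et al.\ \cite{EHLM} proved the bound $1-1/e$. Correa, Saona and Ziliotto \cite{CSZ} reached $0.669$ with blind strategies and proved the upper bound $\sqrt3-1$. After further progress \cite{CHLT}, Singhal \cite{SinghalPS} determined the optimal constant $0.72263\ldots$

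\item {\em I.I.D.\ values.} The optimal constant is $0.74544\ldots$ \cite{HK82,K86,CFHOV}.

\item {\em Order selection.} The gambler chooses the order. Peng and Tang \cite{PT} obtained $0.745$, and Singhal \cite{SinghalFO}, among others, proved that the optimal constant is the i.i.d.\ one.
\end{itemize}

These results share a feature. The ex-ante relaxation asks only that the item be sold once in expectation, and against it none of the three variants allows more than $1-1/e$. Every improvement therefore uses the fact that the prophet is weaker than this relaxation.

For markets with several goods much less is known. With XOS valuations and one copy of each good, the ratio is $1/2$ in a fixed order \cite{FGL} and at least $1-1/e$ in random order \cite{EHKS}. Esfandiari and Hajiaghayi \cite{EH26} recently separated matroids from XOS valuations at $1-1/e$. With $k$ copies of each good, the known guarantees come from the ex-ante relaxation \cite{Alaei,JMZ,AM}. Chawla et al.\ \cite{CDHW} studied whether this market is harder than the sale of $k$ copies of a single good, and showed that it is for static item prices. To our knowledge, the optimal ratio over all online algorithms was not known for any $k\ge2$.

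\subsection{Our contribution}

We show that with XOS buyers the prophet is exactly as strong as the ex-ante relaxation, in the sense that the two benchmarks lead to the same optimal ratio. This holds for every number of buyers, every downward-closed constraint on who may share a good, and every distribution of the arrival order. Hence the simple algorithm that handles each good separately by contention resolution is optimal among all online algorithms. The bound does not depend on any restriction to prices or to efficient computation.

For $k$ copies this gives exact constants in four arrival models. The separation between prophet secretary and the i.i.d.\ problem, found in \cite{CSZ} for one item, disappears for every $k$, and so does the benefit of choosing the order.

The algorithmic half of the equivalence is standard \cite{Alaei,FSZ}. The constant $1-e^{-k}k^k/k!$ is the correlation gap of Yan \cite{Yan}, and Arnosti and Ma \cite{AM} attained it for $k$ units in random order. We include short proofs of what we need. Our contribution is the matching upper bound. We plant one ideal allocation for each profile of types, and let every buyer value the best bundle that is consistent with her own type. The prophet knows which allocation to use. An online algorithm cannot leave the goods in a state that suits more than a few of the next buyer's types. Families of nearly independent bundles are a familiar source of hard XOS instances, see for instance \cite{Feige}. We claim no novelty for the upper bound when $k=1$, in view of \cite{EH26}.

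We then show that the collapse requires heterogeneous goods. When all units are identical and marginal values decrease, a descending price beats $1-1/e$. The analysis extends to this setting a bound on the stopping time from \cite{CSZ}; similar bounds appear in \cite{FJWX}. On the other hand, i.i.d.\ buyers with multi-unit demand can imitate the hard instance of \cite{CSZ}, so the constant $0.745$ does not extend to them.

This paper does not settle whether the sharp single-item constants extend to matroids, nor does it find the optimal ratio for gross substitutes. For identical units a gap remains between $0.64$ and $0.733$.

\subsection{Preliminaries and statement of results}

There are $n$ buyers and $m$ goods. Let $\II$ be a downward-closed family of subsets of $[n]$ that contains all singletons. An allocation $(S_1,\ldots,S_n)$ is feasible if $\{i: j\in S_i\}\in\II$ for every good $j$. The family $\II_k$ of sets of size at most $k$ describes $k$ copies of each good. A valuation is XOS if
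\[
v(S)=\max_{a\in\mathcal A}\sum_{j\in S}a_j
\]
for a finite set $\mathcal A$ of nonnegative vectors, called clauses. The valuations $v_1,\ldots,v_n$ are independent and have known distributions. We take these to have finite support, only to avoid questions of measurability.

The buyers arrive in an order drawn from a known distribution $\Pi$, independently of the valuations. Each buyer reveals her identity and valuation on arrival and receives a bundle irrevocably. We write $\ALG$ for the expected welfare of an online algorithm and $\OPT$ for the expected maximum welfare. Let $\rho(\II,\Pi)$ be the infimum, over all $m$ and all distributions of XOS valuations, of the best achievable value of $\ALG/\OPT$. Let $\rho_{\rm sel}(\II)$ be the same quantity when the algorithm chooses, adaptively, which buyer comes next.

Now consider a single good. Let $P(\II)$ be the convex hull of the indicator vectors of $\II$. Given $x\in P(\II)$, each buyer $i$ is \emph{active} with probability $x_i$, independently, and this is revealed when she arrives. A \emph{contention resolution scheme} selects, online, a set in $\II$ of active buyers. It is \emph{$\alpha$-selectable} if every $i$ is selected with probability at least $\alpha x_i$. Let $\alpha(\II,\Pi)$ be the largest $\alpha$ for which every $x\in P(\II)$ has such a scheme. Let $\widehat\alpha(\II,\Pi)$ be the same quantity when the realized order is announced at the start.

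Our main result is the following.

\begin{theorem}\label{main}
For every $n$, $\II$ and $\Pi$,
\[
\rho(\II,\Pi)=\alpha(\II,\Pi)
\qquad\text{and}\qquad
\rho_{\rm sel}(\II)=\sup_{\Pi'}\widehat\alpha(\II,\Pi').
\]
\end{theorem}

The second formula says that, in the worst case, the seller may as well draw the order from a distribution that ignores the valuations. For $k$ copies the constants are explicit. For $n\ge k$ put
\[
\gamma_{n,k}=\frac{\EE\min\{\Bin(n,k/n),k\}}{k},
\qquad
\gamma_k=\frac{\EE\min\{\Poi(k),k\}}{k}=1-\frac{e^{-k}k^k}{k!}.
\]
Jiang, Ma and Zhang \cite{JMZ} determined the infimum over $n$ of $\alpha(\II_k,\Pi)$ when $\Pi$ is a fixed order. We denote it by $\gamma_k^*$; for instance $\gamma_1^*=1/2$ and $\gamma_2^*\approx0.615$.

\begin{theorem}\label{copies}
Consider XOS buyers and $k$ copies of each good.
\begin{enumerate}
\item[(a)] For $n\ge k$ i.i.d.\ buyers the optimal ratio is $\gamma_{n,k}$. It is approached within $\varepsilon$ by instances with a number of goods polynomial in $n$ and $1/\varepsilon$.
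\item[(b)] Over all $n$, the optimal ratio is $\gamma_k$ for prophet secretary, for order selection and for i.i.d.\ buyers.
\item[(c)] Over all $n$, the optimal ratio for a fixed order is $\gamma_k^*$.
\end{enumerate}
\end{theorem}

In the last two results there are $k$ identical units, and a buyer may take any number of them. Buyer $i$ has random marginal values $u_{i,1}\ge\cdots\ge u_{i,k}\ge0$, independently of the other buyers. These valuations are XOS, so the guarantee $1-1/e$ applies to them.

\begin{theorem}\label{units}
For identical units and uniformly random order, there is a nonincreasing anonymous price per unit, fixed in advance as a function of time, with $\ALG\ge\frac{16}{25}\OPT$.
\end{theorem}

\begin{theorem}\label{unitsupper}
For identical units, no algorithm guarantees more than $\sqrt3-1$ for all $k$, even if the buyers are i.i.d.
\end{theorem}

Section \ref{sec:one} treats the goods one at a time and gives the lower bounds of Theorem \ref{main}. Section \ref{sec:upper} gives the upper bounds. Theorem \ref{copies} is proved in Section \ref{sec:copies}, and Theorems \ref{units} and \ref{unitsupper} in Sections \ref{sec:beat} and \ref{sec:iid}.

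\section{One good at a time}\label{sec:one}

We begin with the easy direction. Fix a rule that assigns an optimal allocation to each profile of valuations. The rule may use independent randomness.

When buyer $i$ arrives, draw fresh valuations for all other buyers and apply the rule to the resulting profile. Let $B_i$ be the bundle of $i$, and let $a_i$ be a clause of $v_i$ that attains $v_i(B_i)$. We say that $i$ \emph{requests} the goods in $B_i$. The pairs $(B_i,a_i)$ are independent, and each has the same law as under the prophet's allocation. Therefore
\begin{equation}\label{requests}
\OPT=\sum_{i,j}\EE\big[a_{ij}\one_{j\in B_i}\big],
\qquad
x^j:=\big(\PP(j\in B_i)\big)_{i\in[n]}\in P(\II)\quad\text{for every }j.
\end{equation}

\begin{proposition}\label{lower}
We have $\rho(\II,\Pi)\ge\alpha(\II,\Pi)$ and $\rho_{\rm sel}(\II)\ge\widehat\alpha(\II,\Pi)$ for every $\Pi$.
\end{proposition}

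\begin{proof}
Let $\alpha=\alpha(\II,\Pi)$. For each good $j$ run an $\alpha$-selectable scheme for $x^j$, in which a buyer is active if she requests $j$. Give $j$ to the selected buyers. This allocation is feasible.

Given that $i$ requests $j$, her selection depends only on the order, the requests of the others, and the coins of the scheme. So it is independent of $a_{ij}$, and it has probability at least $\alpha$. Since $v_i(S)\ge\sum_{j\in S}a_{ij}$ for every $S$, equation \eqref{requests} gives $\ALG\ge\alpha\,\OPT$.

A seller who chooses the order can draw it from $\Pi$ and announce it to the schemes. This gives the second inequality.
\end{proof}

\section{An upper bound for general strategies: proof of Theorem \ref{main}}\label{sec:upper}

We first express selectability through a weighted problem for one good. We then build a market in which every good behaves, for an online algorithm, like a copy of that problem.

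\paragraph{The weighted problem.}
Fix a nonzero $x\in P(\II)$ and weights $w\in\mathbb R_+^n$. Let $W_\Pi(x,w)$ be the largest expected weight that a scheme can select. There are finitely many deterministic schemes, so the minimax theorem shows that the best selectability for $x$ equals
\[
\min\{W_\Pi(x,w): w\ge0,\ w\cdot x=1\}.
\]
Write $W_\pi$ for the value under a fixed order $\pi$. If the order is announced, the same formula holds with $\sum_\pi\Pi(\pi)W_\pi$ in place of $W_\Pi$. Hence
\begin{equation}\label{dual}
\alpha(\II,\Pi)=\inf_{w\cdot x=1}W_\Pi(x,w),
\qquad
\widehat\alpha(\II,\Pi)=\inf_{w\cdot x=1}\sum_\pi\Pi(\pi)W_\pi(x,w),
\end{equation}
where both infima range over $x\in P(\II)$ and $w\ge0$.

Let $h$ be the sequence of buyers who have arrived and $A\in\II$ the set selected so far. Let $W(h,A)$ be the optimal expected weight still to be selected, and let $\Pi(i\mid h)$ be the probability that $i$ comes next. Then $W(\emptyset,\emptyset)=W_\Pi(x,w)$, and $W(h,A)=0$ once all buyers have arrived. Dynamic programming gives
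\begin{equation}\label{dp}
W(h,A)=\sum_i\Pi(i\mid h)\big[W(hi,A)+x_i\,g(hi,A)\big],
\end{equation}
where
\[
g(hi,A)=\big(w_i+W(hi,A\cup\{i\})-W(hi,A)\big)^+
\]
if $A\cup\{i\}\in\II$, and $g(hi,A)=0$ otherwise. Because $\II$ is downward closed, $W(hi,A\cup\{i\})\le W(hi,A)$. Thus $0\le g(hi,A)\le w_i$.

\paragraph{The planted market.}
Let $\nu$ be a distribution on $\II$ with marginals $x$, and let $M\ge2$ be an integer. Each buyer has a \emph{type}, uniform in $[M]$ and independent of the others. For every profile $p\in[M]^n$ and every good $j\in[m]$ we choose a set $A_{j,p}\in\II$, and put
\[
B_{i,p}=\{j: i\in A_{j,p}\},
\qquad
\chi_{i,p}(j)=\one_{j\in B_{i,p}}-x_i .
\]
For each $p$ the allocation $(B_{1,p},\ldots,B_{n,p})$ is feasible. For functions on the goods we use the inner product $\langle f,f'\rangle=\frac1m\sum_jf(j)f'(j)$ and its norm.

\begin{lemma}\label{design}
If $m>2M^2\ln(4n^2M^{2n})$, the sets $A_{j,p}$ can be chosen in the support of $\nu$ so that:
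\begin{enumerate}
\item[(i)] $|\langle\chi_{i,p},1\rangle|\le1/M$ for all $i$ and $p$;
\item[(ii)] $\langle\chi_{i,p},\chi_{i',p'}\rangle\le1/M$ for all $i,i'$ and all $p\ne p'$;
\item[(iii)] if $\nu$ is uniform on the sets of size $k$, the bound in (ii) also holds for $p=p'$ and $i\ne i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw all the sets independently from $\nu$. Each inner product in the statement is an average of $m$ independent variables with values in $[-1,1]$. Their mean is zero in (i) and (ii). In (iii) it is at most zero, since memberships in a uniform set of size $k$ are negatively correlated.

By Hoeffding's inequality each condition fails with probability at most $2e^{-m/(2M^2)}$. There are at most $2n^2M^{2n}$ conditions, so with positive probability all of them hold.
\end{proof}

Fix such sets. Buyer $i$ with type $t$ has the XOS valuation
\begin{equation}\label{valuation}
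v_{i,t}(S)=\frac{w_i}{m}\max_{p:\,p_i=t}|S\cap B_{i,p}| .
\end{equation}
The prophet can use the allocation planted for the true profile. By (i),
\begin{equation}\label{prophet}
\OPT\ge w\cdot x-\frac1M\sum_iw_i .
\end{equation}

The next lemma is the key to the online bound. Each type has many bundles to choose from. Even so, a function on the goods that is fixed before the type is drawn is unlikely to be correlated with any of them. Put $\eta=\sqrt{2/M}$.

\begin{lemma}\label{key}
For every buyer $i$ and every function $f:[m]\to[0,1]$,
\[
\frac1M\sum_{t=1}^M\ \max_{p:\,p_i=t}\langle f,\chi_{i,p}\rangle^+\le\eta .
\]
If $\nu$ is uniform on the sets of size $k$, the same holds when the maximum ranges over all pairs $(i,p)$ with $p_i=t$.
\end{lemma}

\begin{proof}
Let $T$ be the set of types whose term is positive. For $t\in T$ let $\chi^t$ be a function that attains the maximum.

In the first statement, distinct types have distinct profiles. In the second, they have distinct profiles, or the same profile and distinct indices $i$. In both cases Lemma \ref{design} gives $\langle\chi^t,\chi^{t'}\rangle\le1/M$ for $t\neq t'$. Since $\|\chi^t\|\le1$,
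\[
\Big\|\sum_{t\in T}\chi^t\Big\|^2\le M+M^2\cdot\frac1M=2M .
\]
The quantity to be bounded is $\frac1M\langle f,\sum_{t\in T}\chi^t\rangle$. The Cauchy--Schwarz inequality and $\|f\|\le1$ finish the proof.
\end{proof}

\begin{proposition}\label{online}
In the planted market with order distribution $\Pi$, every online algorithm satisfies
\[
\ALG\le W_\Pi(x,w)+\eta\sum_iw_i .
\]
\end{proposition}

\begin{proof}
We may fix the random seed of the algorithm. When buyer $i$ receives a set $S$, choose a profile $p$ that attains the maximum in \eqref{valuation}, and \emph{credit} her with the goods in $S\cap B_{i,p}$. Her value is $w_i/m$ for each credited good.

Let $A_j$ be the set of buyers credited with $j$ so far. It belongs to $\II$, because $\II$ is downward closed. After the arrivals $h$, define
\[
\Phi=(\text{welfare so far})+\frac1m\sum_jW(h,A_j).
\]
Initially $\Phi=W_\Pi(x,w)$, and at the end $\Phi$ is the welfare.

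Condition on the history, and suppose that the next buyer is $i$ and has type $t$. Put $g_i(j)=g(hi,A_j)$. This function does not depend on $t$. Crediting $j$ to $i$ adds at most $g_i(j)/m$ to $\Phi$, compared with not crediting it. All credited goods lie in a single bundle $B_{i,p}$ with $p_i=t$, and
\[
\frac1m\sum_{j\in B_{i,p}}g_i(j)=x_i\langle g_i,1\rangle+\langle g_i,\chi_{i,p}\rangle .
\]
So the increment of $\Phi$ is at most
\begin{equation}\label{step}
\frac1m\sum_j\big[W(hi,A_j)+x_i\,g(hi,A_j)-W(h,A_j)\big]
+\max_{p:\,p_i=t}\langle g_i,\chi_{i,p}\rangle^+ .
\end{equation}
Given the history, $i$ has law $\Pi(\cdot\mid h)$ and $t$ is uniform and independent of $i$. By \eqref{dp}, the first term of \eqref{step} has mean zero. For each $i$, Lemma \ref{key} and $0\le g_i\le w_i$ show that the second term has mean at most $\eta w_i$. Each buyer arrives exactly once, so summing over the arrivals gives the claim.
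\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds are Proposition \ref{lower}. For the first upper bound, fix $(x,w)$ with $w\cdot x=1$ and let $M\to\infty$ in \eqref{prophet} and Proposition \ref{online}. This gives $\rho(\II,\Pi)\le W_\Pi(x,w)$, and \eqref{dual} gives $\rho(\II,\Pi)\le\alpha(\II,\Pi)$.

For order selection, let $\beta=\sup_{\Pi'}\widehat\alpha(\II,\Pi')$ and $\varepsilon>0$. When $w\cdot x=1$, the vector $(W_\pi(x,w))_\pi$ lies in $[0,1]^{n!}$. Apply the minimax theorem to the closed convex hull of these vectors and use \eqref{dual}. We obtain finitely many pairs $(x^\ell,w^\ell)$ with $w^\ell\cdot x^\ell=1$, and probabilities $\lambda_\ell$, such that
\[
\sum_\ell\lambda_\ell W_\pi(x^\ell,w^\ell)\le\beta+\varepsilon
\qquad\text{for every order }\pi .
\]
For each $\ell$ build a planted market for $(x^\ell,\lambda_\ell w^\ell)$ on its own block of goods. Give each buyer a single type, used in all blocks, and let her valuation be the sum over the blocks. A sum of XOS valuations is XOS. With $K=\sum_{\ell,i}\lambda_\ell w_i^\ell$, inequality \eqref{prophet} gives $\OPT\ge1-K/M$.

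For each order $\pi$ that begins with the buyers seen so far, let $\Phi^\pi$ be the sum over the blocks of the potentials for the fixed order $\pi$. Let $\Phi^*$ be the largest of the $\Phi^\pi$. Initially $\Phi^*\le\beta+\varepsilon$, and at the end $\Phi^*$ is the welfare.

Suppose the algorithm calls buyer $i$. Only the orders in which $i$ comes next remain. For each of them the first term of \eqref{step} vanishes in every block. The increment of $\Phi^*$ is therefore at most the sum of the second terms over these orders and over the blocks. The type of $i$ is still uniform, so by Lemma \ref{key} this sum has mean at most $n!\,\eta\sum_\ell\lambda_\ell w_i^\ell$. Hence $\ALG\le\beta+\varepsilon+n!\,\eta K$. Now let $M\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Several copies of each good: proof of Theorem \ref{copies}}\label{sec:copies}

Part (c) is Theorem \ref{main} for a fixed order, together with the definition of $\gamma_k^*$. We turn to part (a).

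\begin{proof}[Proof of Theorem \ref{copies}(a)]
For the lower bound, make the optimal rule of Section \ref{sec:one} symmetric by first relabeling the buyers at random. Then the pairs $(B_i,a_i)$ are i.i.d., and each good is requested by each buyer with probability at most $k/n$. Give every good to the first $k$ buyers who request it. A request of the $r$-th buyer is granted with probability at least $\PP(\Bin(r-1,k/n)<k)$, independently of her clause. Moreover,
\[
\frac kn\sum_{r=1}^n\PP\big(\Bin(r-1,k/n)<k\big)=\EE\min\{\Bin(n,k/n),k\}.
\]
Together with \eqref{requests}, this gives $\ALG\ge\gamma_{n,k}\OPT$.

For the upper bound take $x_i=k/n$ and $w_i=1$ for all $i$, and let $\nu$ be uniform on the sets of size $k$. Replace \eqref{valuation} by
\[
v_t(S)=\frac1m\max_{(i,p):\,p_i=t}|S\cap B_{i,p}| .
\]
This valuation depends only on the type, so the buyers are i.i.d.\ and their order is irrelevant. The allocation planted for the true profile has welfare at least $k$.

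The proof of Proposition \ref{online} applies with the second statement of Lemma \ref{key}, because all the $x_i$ are equal. A scheme selects at most $k$ buyers and only active ones, so $W_\Pi(x,w)\le k\gamma_{n,k}$. Thus
\[
\ALG/\OPT\le\gamma_{n,k}+n\eta/k .
\]
Taking $M=\lceil2n^2/\varepsilon^2\rceil$ makes the last term at most $\varepsilon$. Lemma \ref{design} then needs only polynomially many goods.
\end{proof}

For part (b) we need a $\gamma_k$-selectable scheme in random order. As in the scheme of Lee and Singla \cite{LS} for $k=1$, we thin the active buyers at a rate that depends on time. The thinning is feasible because of the following comparison.

\begin{lemma}\label{poisson}
Let $N$ be a finite sum of independent Bernoulli variables and let $Z$ be Poisson with positive mean. If $\EE\min\{N,k\}=\EE\min\{Z,k\}$, then $\PP(N<k)\ge\PP(Z<k)$.
\end{lemma}

\begin{proof}
By Newton's inequalities, the sequence $r!\,\PP(N=r)$ is log-concave, and it has no internal zeros. The same is then true of $\PP(N=r)/\PP(Z=r)$. So $J=\{r:\PP(N=r)>\PP(Z=r)\}$ is an interval of integers.

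Suppose that $\PP(N\ge k)>\PP(Z\ge k)$. Then $J$ contains some $r\ge k$. We claim that $\PP(N\ge l)\ge\PP(Z\ge l)$ for every $l\in[k]$. If $l\le\min J$, this follows by comparing the probabilities of $\{0,\ldots,l-1\}$. If $l>\min J$, then $\{l,\ldots,k-1\}\subseteq J$, and it follows from the assumption.

The inequality is strict for $l=k$. Summing over $l\in[k]$ gives $\EE\min\{N,k\}>\EE\min\{Z,k\}$, a contradiction.
\end{proof}

\begin{proposition}\label{scheme}
For a uniformly random order, every $x\in P(\II_k)$ has a $\gamma_k$-selectable scheme.
\end{proposition}

\begin{proof}
By simulating additional buyers we may assume that $\sum_ix_i=k$. We may also assume that the buyers arrive at independent uniform times in $[0,1]$, since such times can be generated from the order.

Put $s(t)=\PP(\Poi(kt)<k)$. For a vector $q$ of probabilities, let $N(q)$ be a sum of independent Bernoulli variables with these parameters. Let $b_i(q)$ be the probability that the sum without its $i$-th term is less than $k$. Consider the system
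\[
q_i(0)=0,\qquad q_i'(t)=x_i\,\frac{s(t)}{b_i(q(t))}.
\]
As long as the solution exists and $q(t)$ lies in the unit cube,
\[
\frac{d}{dt}\EE\min\{N(q(t)),k\}=\sum_iq_i'(t)\,b_i(q(t))=k\,s(t)=\frac d{dt}\EE\min\{\Poi(kt),k\}.
\]
The two truncated means are therefore equal. By Lemma \ref{poisson},
\[
b_i(q(t))\ge\PP\big(N(q(t))<k\big)\ge s(t)\ge s(1)>0 .
\]
It follows that $0\le q_i(t)\le x_it$, and the solution extends to all of $[0,1]$.

Let an active buyer $i$ who arrives at time $t$ propose with probability $s(t)/b_i(q(t))$, and select the first $k$ buyers who propose. Buyer $i$ has proposed by time $t$ with probability $q_i(t)$, independently of the others. She is thus selected with probability
\[
\int_0^1q_i'(t)\,b_i(q(t))\,dt=x_i\int_0^1s(t)\,dt=\gamma_kx_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{copies}(b)]
Propositions \ref{lower} and \ref{scheme} give the guarantee $\gamma_k$ in random order. It carries over to order selection and to i.i.d.\ buyers. The instances of part (a) belong to all three models, and $\gamma_{n,k}\to\gamma_k$ as $n\to\infty$.
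\end{proof}

\section{Beating $1-\frac1e$ for identical units: proof of Theorem \ref{units}}\label{sec:beat}

We measure quantities as fractions of the supply, and accordingly divide welfare by $k$. For $z\ge0$ define
\[
d_i(z)=\frac1k\,\big|\{l:u_{i,l}\ge z\}\big|,
\qquad
\mu(z)=\EE\min\Big\{1,\sum_id_i(z)\Big\},
\qquad
U(z)=\int_z^\infty\mu(y)\,dy .
\]
The prophet takes the $k$ largest marginal values, so $\OPT=U(0)$. We may assume that $\OPT>0$, and we scale the values so that $U(0)=25/16$. Our goal is then $\ALG\ge1$. Since $\mu\le1$,
\begin{equation}\label{lip}
z+U(z)\ge25/16\qquad\text{for all }z\ge0 .
\end{equation}
In particular $U$ is positive on $[0,1]$. For $v\in[0,1]$ put
\[
T(v)=1-\int_v^1\frac{dz}{U(z)} .
\]

Let the buyers arrive at independent uniform times $t_i\in[0,1]$. For each $v$ with $T(v)\ge0$ we define a price curve $\tau$. It starts at $\tau(0)=1$ and follows $\tau'=-U(\tau)$ until it reaches $v$, which happens at time $1-T(v)$. After that it stays at $v$. Buyer $i$ takes $d_i(\tau(t_i))$, or all that is left if this is less. The curve depends on the instance only through $\mu$.

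The unsold fraction at time $t$ and its mean are
\[
Y(t)=\Big(1-\sum_{i:\,t_i\le t}d_i(\tau(t_i))\Big)^+,
\qquad S(t)=\EE\,Y(t).
\]
We first show that, once the price is constant, a definite share of the remaining supply is sold.

\begin{lemma}\label{window}
For $1-T(v)\le t\le1$ we have $S(1)\le S(t)\big(1-(1-t)\mu(v)\big)$.
\end{lemma}

\begin{proof}
Put $a_i=d_i(\tau(t_i))\one_{t_i\le t}$ and $b_i=d_i(v)\one_{t_i>t}$. Because $Y(t)\le1$,
\[
Y(1)=\Big(Y(t)-\sum_ib_i\Big)^+\le\Big(1-\sum_ia_i\Big)^+\Big(1-\sum_ib_i\Big)^+ .
\]
The pairs $(a_i,b_i)$ are independent, and $a_ib_i=0$. If $\phi$ and $\psi$ are nonincreasing, then $\phi(0)-\phi(a_i)$ and $\psi(0)-\psi(b_i)$ are nonnegative and have product zero. Hence $\phi(a_i)$ and $\psi(b_i)$ have nonpositive covariance. So replacing the $b_i$ by independent copies, one at a time, can only increase the expectation of the right side. This gives
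\[
S(1)\le S(t)\,\EE\Big(1-\sum_ib_i\Big)^+ .
\]
Finally, let $D=\sum_id_i(v)$. When $D>0$, concavity gives $\min\{1,\sum_ib_i\}\ge\min\{1,D\}\sum_ib_i/D$. Given the valuations, $\sum_ib_i$ has mean $(1-t)D$. Thus $\EE\min\{1,\sum_ib_i\}\ge(1-t)\mu(v)$.
\end{proof}

\begin{lemma}\label{sufficient}
The price curve for $v$ gives $\ALG\ge1$ whenever
\begin{equation}\label{good}
T(v)\ge0\qquad\text{and}\qquad U(v)\,T(v)\ge v\Big(1-\frac{\mu(v)T(v)}2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Welfare is revenue plus utility. The expected revenue is
\[
-\int_0^1\tau\,dS=1-vS(1)+\int_0^1S(t)\tau'(t)\,dt .
\]
If buyer $i$ arrives at time $t$ and finds a fraction $y$ unsold, her utility is
\[
\int_{\tau(t)}^\infty\min\{y,d_i(z)\}\,dz\ge y\int_{\tau(t)}^\infty d_i(z)\,dz .
\]
Given $t_i=t$, the fraction $y$ is independent of her values. Its mean is at least $S(t)$, since it is obtained from $Y(t)$ by omitting her own demand. As $\sum_i\EE\,d_i(z)\ge\mu(z)$, the total expected utility is at least $\int_0^1S(t)U(\tau(t))\,dt$.

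The two integrals cancel while the price is falling. Writing $T=T(v)$, we get
\[
\ALG\ge1-vS(1)+U(v)\int_{1-T}^1S(t)\,dt .
\]
By Lemma \ref{window} and Jensen's inequality,
\[
\int_{1-T}^1S(t)\,dt\ge S(1)\int_0^T\frac{dr}{1-r\mu(v)}\ge\frac{S(1)\,T}{1-\mu(v)T/2}.
\]
The conclusion now follows from \eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
It remains to find $v\in[0,1]$ that satisfies \eqref{good}. Suppose there is none. Then $T(0)<0$, since otherwise $v=0$ would do. So $T$ has a zero $v_0\in(0,1)$. On $(v_0,1]$ the failure of \eqref{good} reads
\[
\delta(v):=\frac2{T(v)}-\frac{2U(v)}v-\mu(v)>0 .
\]
On this interval define
\[
C=\frac{v-UT}{v^2},\qquad I=\frac{UT^2}{v^2}.
\]
Both are positive and locally absolutely continuous, and $U=(1-Cv)^2/I$. From $U'=-\mu$ and $T'=1/U$ we obtain, almost everywhere,
\[
C'=-\frac{\delta T}{v^2},
\qquad
\frac{I'}I=\frac\delta U,
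\qquad
\Big(\frac{1-C}I\Big)'=\frac{\delta}{IU}\Big(\frac1v-1\Big).
\]
At $v=1$ we have $1-C=I=U(1)$. The last identity therefore gives $1-C<I$ on $(v_0,1)$. Consequently
\begin{equation}\label{Ubound}
U(v)<\frac{(1-Cv)^2}{1-C}\qquad\text{whenever }v\in(v_0,1)\text{ and }C(v)<1 .
\end{equation}

By \eqref{lip}, $C(1)=1-U(1)<1/2$. The function $C$ is strictly decreasing and tends to $1/v_0>1$ as $v\downarrow v_0$. So $C(v_1)=1$ for some $v_1\in(v_0,1)$.

The continuous function $2C(1-Cv)-(1-C)$ is positive at $v_1$. At $v=1$ it equals $(1-C)(2C-1)$, which is negative. It therefore vanishes at some $v\in(v_1,1)$. At this point $0<C<1$, and
\[
1-Cv=\frac{1-C}{2C},\qquad v=\frac{3C-1}{2C^2}.
\]
Substituting into \eqref{Ubound},
\[
v+U(v)<\frac{3C-1}{2C^2}+\frac{1-C}{4C^2}=\frac{5C-1}{4C^2}\le\frac{25}{16},
\]
where the last step is $(5C-2)^2\ge0$. This contradicts \eqref{lip}.
\end{proof}

\section{A $\sqrt3-1$ upper bound for i.i.d.\ buyers: proof of Theorem \ref{unitsupper}}\label{sec:iid}

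The hard instance of \cite{CSZ} consists of one deterministic value and many rare large ones. It is not i.i.d. With multi-unit demand, however, a crowd of small i.i.d.\ buyers can take the place of the deterministic value.

Let $a=\sqrt3-1$, and take $n$ units and $n$ i.i.d.\ buyers. With probability $1/n^2$ a buyer is \emph{large} and values every unit at $n$. Otherwise she is \emph{small}, values one unit at $a$, and has no use for more. A large buyer is present with probability $1/n-O(1/n^2)$. The prophet earns $n^2$ in that case and $na$ otherwise, so
\[
\OPT=n(1+a)-O(1).
\]

Fix any online algorithm. Let $z_r$ be the probability that the $r$-th buyer is small and receives at least one unit. The expected number of units left for the $r$-th buyer is at most $n-\sum_{l<r}z_l$, and whether she is large is independent of the past. Hence
\begin{align*}
\ALG&\le a\sum_{r=1}^nz_r+\sum_{r=1}^n\frac1n\Big(n-\sum_{l<r}z_l\Big)
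=n+\sum_{l=1}^nz_l\Big(a-\frac{n-l}n\Big)\\
&\le n+\sum_{r=0}^{n-1}\Big(a-\frac rn\Big)^+
\le n\Big(1+\frac{a^2}2\Big)+a .
\end{align*}
As $n\to\infty$, the resulting bound on $\ALG/\OPT$ tends to
\[
\frac{1+a^2/2}{1+a}=\sqrt3-1 .
\]
This proves Theorem \ref{unitsupper}. Since the buyers are i.i.d., the same bound holds for order selection. \qed

\end{document}
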